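\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\ra}{\mathsf{r}}
\newcommand{\germ}[1]{\langle #1\rangle}

\begin{document}

\title[Pre-Cartan semigroups]{Pre-Cartan semigroups and non-Hausdorff twisted groupoid C*-algebras}
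\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05 (primary), 22A22 (secondary)}
\keywords{Cartan semigroup, non-Hausdorff groupoid, essential C*-algebra}

\begin{abstract}
We characterise the full, reduced and essential C*-algebras of arbitrary twisted \'etale groupoids, which need not be Hausdorff, effective or second countable, in terms of a generating semigroup and without assuming any expectation. This extends the Cartan semigroup theorem of Bice, Clark, Lin and McCormick to a strictly larger class of algebras: we construct a separable type I C*-algebra that has a non-Hausdorff model but no Hausdorff one. We also construct a separable C*-algebra that has no reduced or essential \'etale model at all. These examples answer a question of Buss, Garcia and Pacheco.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A groupoid model lets one study a C*-algebra by dynamical means, so it is natural to ask how the existence of such a model can be recognised from inside the algebra. Kumjian \cite{Kum} and Renault \cite{Ren} showed that Cartan subalgebras do this for reduced C*-algebras of twists over effective Hausdorff \'etale groupoids. Bice, Clark, Lin and McCormick \cite{BCLM} removed effectiveness by working with \emph{Cartan semigroups}. These are closed *-subsemigroups $N\subseteq A$ with dense span such that $B=C^*(\{n^*n:n\in N\})$ is commutative, lies in $N$ and is the range of a conditional expectation $E$ that is \emph{stable}, i.e.\ satisfies $E(n)n^*\in B$ for all $n\in N$. Their main theorem identifies $A$ with a completion of the convolution algebra of a twist over a Hausdorff \'etale groupoid, which is the reduced completion when $E$ is faithful. An algebraic counterpart, again for Hausdorff groupoids, was recently obtained in \cite{BCLN}.

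What happens when the groupoid is not Hausdorff? Such groupoids arise from foliations, inverse semigroups and self-similar groups, and they have no stable expectation. Exel and Pitts \cite{EP} characterised their essential C*-algebras in the second countable, topologically free case. If instead the algebra comes with a grading by an inverse semigroup, Kwa\'sniewski and Meyer \cite[\S4]{KM} use generalised expectations to decide when it lies between the full and essential crossed products.

In this paper we drop the expectation from the definition of a Cartan semigroup, along with closedness, and call what remains a \emph{pre-Cartan semigroup}. Writing $B=C_0(X)$ and $I_x=\{b\in B:b(x)=0\}$, we show that the role of the expectation can be taken over by the subspaces
\begin{equation}\label{eq:M}
\begin{aligned}
M&:=\cl\spn\{n\in N:nB\cap B=\{0\}\},\\
M_x&:=\cl\spn\{n\in N:nB\cap B\subseteq I_x\}\qquad(x\in X).
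\end{aligned}
\end{equation}
Below, $J_r$ and $J_\ess$ denote the kernels of the maps from the full C*-algebra $C^*(\Sigma;G)$ onto the reduced and essential C*-algebras.

\begin{thm}\label{thm:main}
Let $N$ be a pre-Cartan semigroup in a C*-algebra $A$. There is a twist $\Sigma$ over an \'etale groupoid $G$ with unit space $X$, and a surjective *-homomorphism $\pi:C^*(\Sigma;G)\to A$ that is the identity on $C_0(X)$. The image of the monomial semigroup contains $N$, and equals $N$ if $N$ is closed and summable. Moreover:
\begin{enumerate}
\item\label{it:full} $\ker\pi=\{0\}$ if and only if every representation of $N$ extends to $A$.
\item\label{it:red} $\ker\pi\subseteq J_r$ if and only if $M_x\neq A$ for all $x\in X$. In that case $\ker\pi=J_r$ if and only if $\bigcap_xM_x$ contains no non-zero positive element.
\item\label{it:ess} $\ker\pi\subseteq J_\ess$ if and only if $B\cap M=\{0\}$ and $B+M$ is closed. In that case $\pi(J_\ess)$ is the largest closed ideal $J$ for which this remains true with $\cl(M+J)$ in place of $M$.
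\item\label{it:haus} $G$ is Hausdorff if and only if $N$ is split (see Definition \ref{def:props}). In that case $\ker\pi\subseteq J_r$ if and only if $B\cap M=\{0\}$, if and only if there is a stable expectation.
\end{enumerate}
\end{thm}

Conversely, the monomial semigroup of any twist satisfies the relevant conditions. We thus obtain intrinsic characterisations of all full, reduced and essential twisted \'etale groupoid C*-algebras, and of the quotients in between (Corollary \ref{cor:char}). Part \eqref{it:haus} recovers \cite[Theorem 1.1]{BCLM} and shows that its expectation is a consequence of purely qualitative hypotheses.

One might suspect that this only provides new models for the same algebras. Our second result rules that out.

\begin{thm}\label{thm:strict}
There is a separable unital C*-algebra, with only finite dimensional irreducible representations, which is the reduced C*-algebra of a twist over a non-Hausdorff \'etale groupoid but contains no Cartan semigroup.
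\end{thm}

Nor does the enlarged class contain every separable C*-algebra.

\begin{thm}\label{thm:none}
There is a separable unital C*-algebra which is neither the reduced nor the essential C*-algebra of any twist over an \'etale groupoid, Hausdorff or not.
\end{thm}

Buss, Garcia and Pacheco \cite{BGP1,BGP2} proved that $B(\ell^2)$ and many other von Neumann algebras are not reduced twisted groupoid C*-algebras. The fifth question posed in \cite{BGP1} asks for a separable example, and to our knowledge none was known. Each of Theorems \ref{thm:strict} and \ref{thm:none} provides one. This remains so if we allow non-\'etale locally compact Hausdorff groupoids with Haar systems. Indeed, by the appendix of \cite{BGP2}, unitality of the reduced twisted algebra forces such a groupoid to be \'etale, and its Haar system can then be replaced by counting measures.

Several of our ingredients come from earlier work. The twist is a groupoid of germs as in \cite{Kum,Ren,EP}, and its existence, together with that of $\pi$, is a variant of Buss and Exel's theorem on semi-abelian Fell bundles \cite{BE}. We give a direct proof that needs no countability assumption. The new part of Theorem \ref{thm:main} is the description of $\ker\pi$ through $M$ and $M_x$. Behind it is the principle, familiar from Exel's topological gradings \cite{Exel}, that mere boundedness of a diagonal map is enough. Topological obstructions to Cartan subalgebras in homogeneous algebras appear in \cite{LR}, while finite orbits and sparse matrices are both used in \cite{BGP2}. What we add for Theorems \ref{thm:strict} and \ref{thm:none} is a sequence of rapidly growing matrix summands, which no groupoid model can merge with one another.

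Sections \ref{sec:prelim} and \ref{sec:pre} contain the definitions. We construct $\Sigma$ in Section \ref{sec:twist} and $\pi$ in Section \ref{sec:rep}, locate the kernel in Section \ref{sec:ker} and treat the Hausdorff case in Section \ref{sec:exp}. Theorems \ref{thm:strict} and \ref{thm:none} are proved in the last two sections.

\section{Preliminaries}\label{sec:prelim}

\subsection{Twists}

An \emph{\'etale groupoid} is a topological groupoid $G$ whose unit space $X$ is locally compact Hausdorff and whose source and range maps $\so,\ra$ are local homeomorphisms. Then $X$ is open in $G$, and it is closed precisely when $G$ is Hausdorff. We write $G_x=\so^{-1}(x)$.

A \emph{twist} over $G$ consists of a topological groupoid $\Sigma$, a $\T$-action on $\Sigma$ with $t(ef)=(te)f=e(tf)$, and a homomorphism $q:\Sigma\to G$ that is a locally trivial principal $\T$-bundle and identifies $\Sigma^{(0)}$ with $X$.

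For an open bisection $U\subseteq G$, let $C_0(\Sigma;U)$ consist of the functions in $C_0(q^{-1}(U))$ satisfying $f(te)=\overline tf(e)$, extended by zero to $\Sigma$. Define $C_c(\Sigma;U)$ likewise. The elements of these spaces are the \emph{monomials}, and they form a *-semigroup under convolution. Each monomial $f$ determines an open bisection $U_f:=q(\{f\neq0\})$. We identify $C_0(\Sigma;X)$ with $C_0(X)$ by restricting to units. Then $fb(e)=f(e)b(\so(e))$ for $b\in C_0(X)$, so
\begin{equation}\label{eq:divide}
C_c(\Sigma;U_f)\subseteq fC_0(X).
\end{equation}

\subsection{Twisted Groupoid C*-Algebras}

We refer to \cite{BE,EP} and \cite[\S7]{KM} for the following standard facts. The spaces $C_c(\Sigma;U)$ span a *-algebra $C_c(\Sigma;G)$ of functions on $\Sigma$. By partitions of unity, it suffices to let $U$ range over any cover of $G$ by open bisections. The enveloping C*-algebra is denoted by $C^*(\Sigma;G)$. Its norm is the supremum norm on each $C_c(\Sigma;U)$, so it contains all monomials.

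The \emph{regular representation} $\lambda_x$ at $x\in X$ acts on a Hilbert space with orthonormal basis $(\delta_g)_{g\in G_x}$ and cyclic vector $\delta_x$. A monomial $f$ sends $\delta_g$ to a multiple of $\delta_{hg}$ of norm $|f|(h)$ if some $h\in U_f$ has source $\ra(g)$, and to $0$ otherwise. The regular representations separate monomials. Evaluation at $x$ extends to a state $\varepsilon_x$ on $C^*(\Sigma;G)$, and
\begin{equation}\label{eq:diag}
\langle\lambda_x(a)\delta_g,\delta_g\rangle=\varepsilon_{\ra(g)}(a).
\end{equation}
Let $D(a)$ be the bounded Borel function $x\mapsto\varepsilon_x(a)$. Let $\|\cdot\|_\ess$ be the supremum seminorm modulo meagre subsets of $X$, which agrees with the supremum norm on $C_0(X)$ by Baire's theorem. We then have closed ideals
\[J_r:=\{a:D(a^*a)=0\}\ \subseteq\ J_\ess:=\{a:\|D(a^*a)\|_\ess=0\},\]
where $J_r=\bigcap_x\ker\lambda_x$. The corresponding quotients are the \emph{reduced} and \emph{essential} C*-algebras $C^*_r(\Sigma;G)$ and $C^*_\ess(\Sigma;G)$. Since $|D(a)|^2\leq D(a^*a)$, every ideal $J$ satisfies
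\begin{equation}\label{eq:ideals}
J\subseteq J_r\ \Leftrightarrow\ D(J)=\{0\},\qquad
J\subseteq J_\ess\ \Leftrightarrow\ \|D(a)\|_\ess=0\text{ for all }a\in J.
\end{equation}
If $G$ is Hausdorff then $D$ is a conditional expectation onto $C_0(X)$ and $J_r=J_\ess$. The twisted groupoid C*-algebras of \cite{BCLM} are the quotients of $C^*(\Sigma;G)$ by closed ideals contained in $J_r$, for Hausdorff $G$.

\section{Pre-Cartan Semigroups}\label{sec:pre}

\begin{definition}
A \emph{pre-Cartan semigroup} in a C*-algebra $A$ is a *-subsemigroup $N$ with dense span such that the C*-algebra $B$ generated by $N_+:=\{n^*n:n\in N\}$ is commutative and contained in $N$. A \emph{representation} of $N$ is a map from $N$ to a C*-algebra which preserves products and adjoints and is linear on $B$.
\end{definition}

As in \cite{BCLM}, $N$ is \emph{summable} if $m+n\in N$ whenever $m,n\in N$ and $m^*n,mn^*\in B$. We identify $B$ with $C_0(X)$ and define $M$ and $M_x$ by \eqref{eq:M}. We say that $B$ is \emph{separated from} a subspace $L\subseteq A$ if there is a constant $C$ with
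\[\|b\|\leq C\|b+l\|\qquad\text{for all }b\in B\text{ and }l\in L.\]
By the open mapping theorem, this is equivalent to saying that $B\cap\cl(L)=\{0\}$ and $B+\cl(L)$ is closed.

\begin{definition}\label{def:props}
A pre-Cartan semigroup $N$ is
\begin{enumerate}
\item \emph{full} if each of its representations extends to a *-homomorphism on $A$;
\item \emph{pointwise separated} if $M_x\neq A$ for all $x\in X$, and \emph{reduced} if in addition $\bigcap_xM_x$ contains no non-zero positive element;
\item \emph{separated} if $B$ is separated from $M$, and \emph{essential} if in addition $B$ is not separated from $M+J$ for any non-zero closed ideal $J\subseteq A$;
\item \emph{split} if, for each $n\in N$, there is $b\in B$ with
\begin{equation}\tag{Split}\label{eq:split}
(n-b)b=0\qquad\text{and}\qquad(n-b)B\cap B=\{0\}.
\end{equation}
\end{enumerate}
\end{definition}

\begin{example}
If a group $\Gamma$ of unitaries generates $A$, then $N=\bigcup_{u\in\Gamma}\C u$ is a split pre-Cartan semigroup with $B=\C1$. In particular, every unital C*-algebra has a pre-Cartan semigroup. Here both separation conditions say that the non-scalar elements of $\Gamma$ do not have dense span.
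\end{example}

Any pre-Cartan semigroup satisfies $B_+=N_+$ and $n^*N_+n\subseteq N_+$ for $n\in N$, so it consists of normalisers of $B$. As $n^*n,nn^*\in B$, any approximate unit for $B$ is also one for $A$. Put $|n|=(n^*n)^{1/2}$ and $\dom n=\{x\in X:|n|(x)>0\}$. By \cite[1.6 and 1.7]{Kum}, there are homeomorphisms $\alpha_n:\dom n\to\dom n^*$ with
\begin{equation}\label{eq:alpha}
(n^*bn)(x)=b(\alpha_n(x))\,(n^*n)(x)\qquad(b\in B,\ x\in\dom n).
\end{equation}
As partial maps they satisfy $\alpha_{mn}=\alpha_m\alpha_n$ and $\alpha_{n^*}=\alpha_n^{-1}$, and $\alpha_b$ is the identity on $\dom b$ for $b\in B$.

\section{The Twist}\label{sec:twist}

Fix a pre-Cartan semigroup $N\subseteq A$. On pairs $(n,x)$ with $n\in N$ and $x\in\dom n$, put
\[(m,x)\approx(n,x)\quad\Leftrightarrow\quad mb=nc\text{ for some }b,c\in B\text{ with }b(x),c(x)>0.\]
This is an equivalence relation because $B$ is commutative. Let $\germ{n,x}$ be the class of $(n,x)$ and let $\Sigma$ be the set of all classes. Note that $\alpha_n(x)$ depends only on $\germ{n,x}$.

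Writing $\sgn z=z/|z|$, we define a $\T$-action on $\Sigma$ by
\begin{equation}\label{eq:right}
\sgn(b(x))\germ{n,x}:=\germ{nb,x}\qquad(b\in B,\ b(x)\neq0).
\end{equation}
Commutativity of $B$ shows that this does not depend on the representative $n$. It does not depend on $b$ either: if $\sgn b(x)=\sgn b'(x)$, choose $d\in B$ with $bd(x)>0$ and note that $(nb)(b'd)=(nb')(bd)$. The action is free, as $nbc=nc'$ implies $n^*nbc=n^*nc'$ and hence $b(x)c(x)=c'(x)$.

Let $G=\Sigma/\T$, with quotient map $q$, and put $[n,x]=q(\germ{n,x})$. Then
\begin{equation}\label{eq:G}
[m,x]=[n,x]\quad\Leftrightarrow\quad mb=nc\text{ for some }b,c\in B\text{ with }b(x)c(x)\neq0.
\end{equation}

\begin{prop}
Under the product $\germ{m,\alpha_n(x)}\germ{n,x}=\germ{mn,x}$, the map $q:\Sigma\to G$ is a twist over an \'etale groupoid with unit space $X$. The sets $U_n:=\{[n,x]:x\in\dom n\}$ are open bisections, over which $\Sigma$ is trivialised by $\kappa_n(t,x):=t\germ{n,x}$.
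\end{prop}

\begin{proof}
For $b\in B$ we have $bn(n^*n)=n(n^*bn)$. So if $y=\alpha_n(x)\in\dom m$ and $b(y)\neq0$, then \eqref{eq:alpha} and \eqref{eq:right} give
\begin{equation}\label{eq:left}
\germ{bn,x}=\sgn(b(y))\germ{n,x}\qquad\text{and}\qquad\germ{mbn,x}=\sgn(b(y))\germ{mn,x}.
\end{equation}
By \eqref{eq:right} and \eqref{eq:left}, the product is well defined and satisfies $t(ef)=(te)f=e(tf)$. It is associative because the product in $N$ is. The pairs $(b,x)$ with $b\in B$ and $b(x)>0$ all lie in one class. By the same two formulas this class is a unit, which we identify with $x$. The inverse of $\germ{n,x}$ is $\germ{n^*,\alpha_n(x)}$. Thus $\Sigma$ and $G$ are groupoids over $X$, and $q$ is a homomorphism.

Each $\kappa_n$ is a bijection from $\T\times\dom n$ onto $q^{-1}(U_n)$. If $mb=nc$, then $\germ{m,x}=\sgn(c(x)/b(x))\germ{n,x}$ throughout the open set $\dom m\cap\dom n\cap\dom(bc)$. By \eqref{eq:G}, the charts $\kappa_n$ therefore have open overlaps and continuous transition maps. They make $\Sigma$ a locally trivial principal $\T$-bundle over $G$, where each $U_n$ is open and $\so:U_n\to\dom n$ is a homeomorphism. On $U_n$ we have $\ra=\alpha_n\circ\so$. Finally, the operations are continuous because
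\[\kappa_m(t,\alpha_n(x))\kappa_n(t',x)=\kappa_{mn}(tt',x)\quad\text{and}\quad\kappa_n(t,x)^{-1}=\kappa_{n^*}(\overline t,\alpha_n(x)).\qedhere\]
\end{proof}

\section{The Representation}\label{sec:rep}

For $n\in N$, define $\hat n\in C_0(\Sigma;U_n)$ by
\[\hat n(t\germ{n,x}):=\overline t\,|n|(x).\]
By \eqref{eq:alpha} we have $|mn|(x)=|m|(\alpha_n(x))|n|(x)$ and $|n^*|(\alpha_n(x))=|n|(x)$, so $n\mapsto\hat n$ preserves products and adjoints. By \eqref{eq:right}, $\hat b=b$ for $b\in B$. The next observation links the twist to the spaces $M$ and $M_x$.

\begin{lemma}\label{lem:vanish}
For $n\in N$ and $x\in X$, we have $\hat n(x)=0$ if and only if $nB\cap B\subseteq I_x$.
\end{lemma}

\begin{proof}
If $\hat n(x)\neq0$ then $[n,x]=[d,x]$ for some $d\in B$. So \eqref{eq:G} yields $nb=dc\in B\setminus I_x$. Conversely, if $nb=c\in B\setminus I_x$ then $\hat n(x)b(x)=c(x)\neq0$.
\end{proof}

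\begin{prop}\label{prop:universal}
For every representation $\rho$ of $N$, there is a unique *-homomorphism $\pi_\rho$ on $C^*(\Sigma;G)$ with $\pi_\rho(\hat n)=\rho(n)$ for all $n\in N$.
\end{prop}

\begin{proof}
By \eqref{eq:divide}, $C_c(\Sigma;U_n)\subseteq\hat nB\subseteq\hat N$. Hence $C_c(\Sigma;G)\subseteq\spn\hat N$, which gives uniqueness.

As $\rho|_B$ is a *-homomorphism, $\|\rho(n)\rho(b)\|^2=\|\rho(b^*n^*nb)\|\leq\|\hat nb\|_\infty^2$ for all $b\in B$. So $\hat nb\mapsto\rho(nb)$ is well defined and extends to a linear contraction $\rho_n$ on $C_0(\Sigma;U_n)$. Letting $b$ run through an approximate unit gives $\rho_n(\hat n)=\rho(n)$.

We claim that $\rho_m$ and $\rho_n$ agree on $C_0(\Sigma;U_m\cap U_n)$. By \eqref{eq:G}, $U_m\cap U_n$ is the union of the sets $U_l$ with $l=mb=nc$ for some $b,c\in B$. By continuity and partitions of unity, it suffices to consider $f\in C_c(\Sigma;U_l)$. Then $f=\hat ld$ for some $d\in B$, and so $\rho_m(f)=\rho(ld)=\rho_n(f)$.

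Next we show, by induction on $k$, that
\[f_i\in C_0(\Sigma;U_{n_i})\ \text{ and }\ \sum_{i\leq k}f_i=0\qquad\Rightarrow\qquad\sum_{i\leq k}\rho_{n_i}(f_i)=0.\]
This is trivial for $k=1$. For $k>1$, the function $f_k$ vanishes off $q^{-1}(\bigcup_{i<k}V_i)$, where $V_i=U_{n_k}\cap U_{n_i}$. The twist is trivial over the Hausdorff space $U_{n_k}$, and $C_0(\bigcup_{i<k}V_i)=\sum_{i<k}C_0(V_i)$ because finite sums of closed ideals are closed. Thus $f_k=\sum_{i<k}h_i$ with $h_i\in C_0(\Sigma;V_i)$. The claim gives $\sum_{i\leq k}\rho_{n_i}(f_i)=\sum_{i<k}\rho_{n_i}(f_i+h_i)$, which is zero by the inductive hypothesis.

The maps $\rho_n$ therefore have a common linear extension, which is a *-homomorphism on $\spn\hat N$. Its restriction to $C_c(\Sigma;G)$ extends to $C^*(\Sigma;G)$. By continuity, this extension agrees with each $\rho_n$.
\end{proof}

Applying this to the inclusion $N\subseteq A$, we obtain a surjective *-homomorphism
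\[\pi:C^*(\Sigma;G)\to A,\qquad\pi(\hat n)=n.\]

\begin{cor}\label{cor:full}
The map $\pi$ is injective if and only if $N$ is full. If $N$ is closed and summable, then $\pi$ maps the monomial semigroup onto $N$.
\end{cor}

\begin{proof}
If $\pi$ is injective, then $\pi_\rho\circ\pi^{-1}$ extends any given representation $\rho$. If $N$ is full, then $n\mapsto\hat n$ extends to a left inverse of $\pi$.

Now let $U$ be an open bisection. Any $f\in C_c(\Sigma;U)$ is a finite sum of functions $\hat n_i\in C_c(\Sigma;U)$. For $f_1,f_2\in C_c(\Sigma;U)$, both $f_1^*f_2$ and $f_1f_2^*$ lie in $C_0(X)$. So if $N$ is summable, adding one term at a time shows that $\pi(f)\in N$. If $N$ is also closed, this extends to $f\in C_0(\Sigma;U)$.
\end{proof}

The construction also recovers any twist from its monomials.

\begin{prop}\label{prop:recover}
Let $\Sigma'$ be a twist over $G'$, let $J\subseteq J_r$ be a closed ideal and let $N$ be the monomial semigroup in $A=C^*(\Sigma';G')/J$. Then $N$ is pre-Cartan, and there is an isomorphism of twists $\Sigma\cong\Sigma'$ under which $\pi$ is the quotient map.
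\end{prop}

\begin{proof}
Distinct monomials remain distinct in $A$, and they form a pre-Cartan semigroup with $B=C_0(G'^{(0)})$. Send $\germ{n,x}$ to the unique $e\in\Sigma'$ with $\so(e)=x$ and $n(e)>0$. This is a well-defined, surjective, $\T$-equivariant homomorphism. Suppose that $m(e),n(e)>0$ and choose $b\in C_c(\so(U_m\cap U_n))$ with $b(x)>0$, where the supports are taken in $G'$. By \eqref{eq:divide}, $mb=nc$ for some $c\in B$, necessarily with $c(x)>0$. This proves injectivity. The map carries $\kappa_n$ to the trivialisation of $\Sigma'$ given by the continuous section on which $n$ is positive, so it is a homeomorphism. It carries $\hat n$ to $n$, so $\pi$ becomes the quotient map.
\end{proof}

\section{The Kernel}\label{sec:ker}

For the next two results, let $\Sigma$ be any twist over an \'etale groupoid $G$. Let $\NN$ be a semigroup of monomials containing $C_0(X)$ such that the sets $U_f$, for $f\in\NN$, cover $G$. By \eqref{eq:divide}, $\NN$ contains $C_c(\Sigma;U_f)$ for each $f\in\NN$. In $C^*(\Sigma;G)$, put
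\[K:=\cl\spn\{f\in\NN:f|_X=0\}\qquad\text{and}\qquad K_x:=\cl\spn\{f\in\NN:f(x)=0\}.\]

\begin{lemma}\label{lem:K}\leavevmode
\begin{enumerate}
\item For each $x\in X$, $K_x=\ker\varepsilon_x$.
\item For each $f\in\spn\NN$, there is a dense open set $W\subseteq X$ such that every $x\in W$ admits $b\in C_0(X)$ with $b(x)=1=\|b\|$ and $fb\in C_0(X)+K$.
\item If $G$ is Hausdorff, then $a-D(a)\in K$ for all $a\in C^*(\Sigma;G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Certainly $K_x\subseteq\ker\varepsilon_x$. Fix $b\in C_0(X)$ with $b(x)=1$. It suffices to show that $a-\varepsilon_x(a)b\in K_x$ for all $a$. By density we may assume that $a\in C_c(\Sigma;U_f)$ for some $f\in\NN$. If $a(x)=0$ there is nothing to prove. Otherwise choose $c\in C_c(U_f\cap X)$ with $c(x)=a(x)$. Both $a-c$ and $c-a(x)b$ then lie in $\NN$ and vanish at $x$.

(2) Write $f=\sum_{i\leq k}z_if_i$ with $z_i\in\C$ and $f_i\in\NN$. Put $V_i=U_{f_i}\cap X$ and $W=X\setminus\bigcup_i\partial V_i$, taking boundaries in $X$. This set is open and dense because each $V_i$ is open. Any $x\in W$ has a neighbourhood which, for each $i$, is either contained in $V_i$ or disjoint from $V_i$. Take $b$ compactly supported in that neighbourhood with $b(x)=1=\|b\|$. Then $f_ib\in C_0(X)$ in the first case and $f_ib\in K$ in the second.

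(3) Here $X$ is clopen. So for $a\in C_c(\Sigma;U_f)$ with $f\in\NN$, the function $a-D(a)$ lies in $C_c(\Sigma;U_f)\subseteq\NN$ and vanishes on $X$. Such $a$ have dense span.
\end{proof}

\begin{prop}\label{prop:kernel}
Let $\sigma$ be a *-homomorphism from $C^*(\Sigma;G)$ onto a C*-algebra.
\begin{enumerate}
\item If $\varepsilon_x$ vanishes on $\ker\sigma$, then $\sigma(K_x)$ is the kernel of the induced state. Otherwise $\sigma(K_x)$ is the whole range of $\sigma$.
\item We have $\ker\sigma\subseteq J_\ess$ if and only if there is a constant $C$ with $\|c\|\leq C\|\sigma(c+k)\|$ for all $c\in C_0(X)$ and $k\in K$. One can then take $C=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is immediate from Lemma \ref{lem:K}(1), as $\ker\varepsilon_x$ has codimension one.

For (2), suppose that $\ker\sigma\subseteq J_\ess$. The seminorm $\|D(\cdot)\|_\ess$ is dominated by the norm and vanishes on $\ker\sigma$, so it is dominated by $\|\sigma(\cdot)\|$. As $D(K)=\{0\}$, it follows that
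\[\|c\|=\|D(c+k)\|_\ess\leq\|\sigma(c+k)\|.\]
Conversely, suppose that $C$ exists. Take $f\in\spn\NN$, and take $x\in W$ and $b$ as in Lemma \ref{lem:K}(2). Writing $fb=c+k$, we have $c(x)=f(x)$ and hence
\[|f(x)|\leq\|c\|\leq C\|\sigma(fb)\|\leq C\|\sigma(f)\|.\]
Since $W$ is open and dense, $\|D(f)\|_\ess\leq C\|\sigma(f)\|$. This inequality extends to $C^*(\Sigma;G)$ by continuity, and then \eqref{eq:ideals} gives $\ker\sigma\subseteq J_\ess$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for part \eqref{it:haus}]
The opening assertions and part \eqref{it:full} were proved in Section \ref{sec:rep}. Take $\NN=\hat N$. By Lemma \ref{lem:vanish}, $M=\cl\pi(K)$ and $M_x=\cl\pi(K_x)$.

By Proposition \ref{prop:kernel}(1) and \eqref{eq:ideals}, every $M_x$ is proper precisely when $\ker\pi\subseteq J_r$. In that case $\pi(a^*a)\in\bigcap_xM_x$ precisely when $a\in J_r$. This proves \eqref{it:red}.

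For a closed ideal $J\subseteq A$, apply Proposition \ref{prop:kernel}(2) to the composite of $\pi$ with $A\to A/J$. This yields
\begin{equation}\label{eq:J}
B\text{ is separated from }M+J\qquad\Leftrightarrow\qquad\pi^{-1}(J)\subseteq J_\ess,
\end{equation}
which proves \eqref{it:ess}.
\end{proof}

\begin{cor}\label{cor:char}
A C*-algebra is isomorphic to the full, reduced or essential C*-algebra of a twist over an \'etale groupoid if and only if it contains a full, reduced or essential pre-Cartan semigroup, respectively. It is isomorphic to some $C^*(\Sigma;G)/J$ with $J\subseteq J_r$, respectively $J\subseteq J_\ess$, if and only if it contains a pointwise separated, respectively separated, pre-Cartan semigroup.
\end{cor}

\begin{proof}
The `if' parts follow from what we have just proved. By Proposition \ref{prop:recover}, so do the `only if' parts in the full, reduced and pointwise separated cases.

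For the remaining cases, let $\pi:C^*(\Sigma;G)\to A$ be any surjective *-homomorphism with kernel in $J_\ess$, and let $\NN$ consist of all monomials. Then $\pi$ is injective on $C_0(X)$, and $N=\pi(\NN)$ is pre-Cartan with $B=\pi(C_0(X))$. Take $f\in\NN$. If $f|_X\neq0$ then $0\neq fb\in C_0(X)$ for some $b\in C_0(X)$, so $\pi(f)B\cap B\neq\{0\}$. If $f|_X=0$ and $\pi(fb)=\pi(c)$ with $b,c\in C_0(X)$, then $\|c\|=\|D(c-fb)\|_\ess=0$. Hence $M=\cl\pi(K)$, and \eqref{eq:J} holds as before. So $N$ is separated, and it is essential if $\ker\pi=J_\ess$.
\end{proof}

\section{The Expectation}\label{sec:exp}

We return to the twist built from a pre-Cartan semigroup $N$ and prove part \eqref{it:haus} of Theorem \ref{thm:main}.

\begin{prop}\label{prop:split}
The groupoid $G$ is Hausdorff if and only if $N$ is split. The element $b$ in \eqref{eq:split} is necessarily $D(\hat n)$.
\end{prop}

\begin{proof}
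Put $V_n=U_n\cap X$. As the $U_n$ form an open cover, $G$ is Hausdorff precisely when each $V_n$ is closed in $\dom n$.

Suppose $b$ satisfies \eqref{eq:split}. Then $nb=b^2$, so $\dom b\subseteq V_n$ by Lemma \ref{lem:vanish}. Conversely, if $x\in V_n$ then $nc\in B\setminus I_x$ for some $c\in B$. Since $(n-b)c\in B$, we get $nc=bc$ and hence $b(x)\neq0$. Thus $V_n=\dom b$, and $\hat nb=b^2$ gives $b=D(\hat n)$. It follows that $V_n=\{x\in\dom n:|b(x)|=|n|(x)\}$, which is closed in $\dom n$.

Now suppose $G$ is Hausdorff and put $b=D(\hat n)\in B$. Then $\hat n-b$ is supported over $U_n\setminus X$, whose source misses $V_n$. So $(\hat n-b)b=0$, and applying $\pi$ gives $(n-b)b=0$. If $(n-b)c=d$ with $c,d\in B$, then $nc=bc+d\in B$ and so $(\hat n-b)c=d$. The left side vanishes on $X$, whence $d=0$.
\end{proof}

\begin{cor}\label{cor:exp}
The following are equivalent.
\begin{enumerate}
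\item There is a stable expectation $E$ from $A$ onto $B$.
\item $N$ is split and $B\cap M=\{0\}$.
\item $G$ is Hausdorff and $\ker\pi\subseteq J_r$.
\end{enumerate}
In this case $E\circ\pi=D$, so $E$ is faithful if and only if $\ker\pi=J_r$.
\end{cor}

\begin{proof}
(1)$\Rightarrow$(2). Take $n\in N$ and put $b=E(n)$. Stability gives $nb^*\in B$, so $nb^*=E(nb^*)=bb^*$. Thus $(n-b)b^*=0$, and $(n-b)b=0$ because $b$ is normal. As $E$ vanishes on $(n-b)B$, \eqref{eq:split} holds. Proposition \ref{prop:split} then gives $E\circ\pi=D$. If $nB\cap B=\{0\}$ then $bb^*=nb^*=0$. Hence $M\subseteq\ker E$, and so $B\cap M=\{0\}$.

(2)$\Rightarrow$(3). By Proposition \ref{prop:split}, $G$ is Hausdorff. For $a\in\ker\pi$, Lemma \ref{lem:K}(3) gives $D(a)=\pi(D(a)-a)\in B\cap M=\{0\}$. Now apply \eqref{eq:ideals}.

(3)$\Rightarrow$(1). The expectation $D$ descends to an expectation $E$ on $A$. By Proposition \ref{prop:split}, $b=E(n)$ satisfies $(n-b)b=0$ and hence $(n-b)b^*=0$. So $E(n)n^*=bb^*\in B$.
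\end{proof}

This completes the proof of Theorem \ref{thm:main}. For closed $N$, Corollaries \ref{cor:full} and \ref{cor:exp} contain \cite[Theorem 1.1]{BCLM}.

\section{Hausdorff vs Non-Hausdorff Models}\label{sec:strict}

\subsection{Matrix Blocks}

We write $\mathbb M_d$ for the $d\times d$ matrices and $\tr$ for the normalised trace. A \emph{monomial matrix} has at most one non-zero entry in each row and column. Both of our examples are subalgebras of $\prod_k\mathbb M_{d_k}$ containing the $c_0$-sum $I=\bigoplus_k\mathbb M_{d_k}$, where
\begin{equation}\tag{Growth}\label{eq:growth}
d_k>\sum_{j<k}d_j^2\qquad\text{for all }k.
\end{equation}
We call the summands of $I$ \emph{blocks} and denote the unit of the $k$th block by $z_k$.

\begin{lemma}\label{lem:blocks}
Let $\Sigma$ be a twist over an \'etale groupoid $G$, and let $x\in X$.
\begin{enumerate}
\item Every operator commuting with $\lambda_x$ has constant diagonal in the basis $(\delta_g)$.
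\item If $\lambda_x$ has a non-zero finite dimensional subrepresentation, then $G_x$ is finite. Its image is then $\mathbb M_r\otimes C^*(H,\omega)$, where $r$ is the size of the orbit of $x$, $H$ is the isotropy group at $x$ and $\omega$ is a $2$-cocycle.
\item If this image is isomorphic to $\bigoplus_{k\in F}\mathbb M_{d_k}$, where $(d_k)$ satisfies \eqref{eq:growth}, then $F$ has just one element.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $g\in G_x$ there is a monomial $f$ with $\lambda_x(f)\delta_x=\delta_g$ and $\lambda_x(f^*)\delta_g=\delta_x$. Hence $\langle T\delta_g,\delta_g\rangle=\langle T\delta_x,\delta_x\rangle$ for all $T$ in the commutant.

(2) By (1) there is a non-zero finite rank projection with constant diagonal, so $G_x$ is finite. So are the orbit $O=\ra(G_x)$ and the transitive groupoid $G|_O$. Each arrow of $G|_O$ lies in an open bisection that contains no other arrow of $G|_O$. The image of $\lambda_x$ is therefore the whole twisted convolution algebra of $G|_O$, which has the stated form.

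(3) We have $d_k=re_k$ for $k\in F$, where the $e_k$ are the degrees of the irreducible $\omega$-representations of $H$. By Schur's theorem on projective representations, each $e_k$ divides $|H|$. So each $d_k$ divides $r^2|H|=\sum_{j\in F}d_j^2$. The largest $d_k$ thus divides the sum of the squares of the others. By \eqref{eq:growth}, that sum must be zero.
\end{proof}

\subsection{The Algebra}

Let $u=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $v=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Y=\mathbb R\times[-1,1]$. Let $Q$ be the C*-algebra of continuous functions $a:Y\to\mathbb M_2$ such that, for all $\theta$ and $t$,
\[a(\theta+1,t)=ua(\theta,t)u,\qquad a(\theta,-1)\in C^*(u)\qquad\text{and}\qquad a(\theta,1)\in C^*(v).\]
Evaluation maps $Q$ onto $\mathbb M_2$ at interior points of $Y$, and onto $C^*(u)$ or $C^*(v)$ at boundary points. So the irreducible representations of $Q$ are the interior evaluations, together with two distinct characters for each boundary point. As $Y$ is connected, $Q$ has no central projections other than $0$ and $1$. Hence it has no non-zero finite dimensional ideals.

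Since $Q$ is separable, we can choose irreducible representations $\rho_1,\rho_2,\ldots$ such that, for every irreducible $\rho$, the trace $\tr\circ\rho$ is a weak* cluster point of the sequence $(\tr\circ\rho_k)$. Choose even numbers $d_k$ satisfying \eqref{eq:growth}, and let $\iota_k:Q\to\mathbb M_{d_k}$ be a unital direct sum of copies of $\rho_k$. When $\rho_k$ is evaluation at an interior point $(\theta,t)$, we write each copy in an orthonormal eigenbasis of $u$ if $t\leq0$ and of $v$ if $t>0$. Put $\iota=(\iota_k)_k$ and
\[A:=\iota(Q)+I\subseteq\prod_k\mathbb M_{d_k}.\]
If $\iota(a)\in I$ then $\tr\rho(a^*a)=0$ for all irreducible $\rho$, so $a=0$. Thus $A/I\cong Q$, and we denote the quotient map by $a\mapsto\dot a$. The algebra $A$ is separable and unital. Its irreducible representations come from $Q$ or from the blocks, so they are finite dimensional. In particular, $A$ is nuclear.

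Theorem \ref{thm:strict} follows from Theorem \ref{thm:main} and the next two propositions.

\begin{prop}
The algebra $A$ contains a reduced pre-Cartan semigroup.
\end{prop}

\begin{proof}
Let $C_t$ be $C^*(u)$ for $t<0$, $\C1$ for $t=0$ and $C^*(v)$ for $t>0$. For $w\in P:=\{1,u,v,uv\}$, put
\[Q_w:=\{a\in Q:a(\theta,t)\in C_tw\text{ for all }(\theta,t)\in Y\}.\]
The group $\pm P$ normalises each $C_t$, so $N_Q=\bigcup_wQ_w$ is a *-semigroup with $(N_Q)_+\subseteq Q_1$. Expanding any $a\in Q$ in the basis $P$ gives four terms that again lie in $Q$, so $N_Q$ spans $Q$. By our choice of bases, $\iota_k(Q_1)$ consists of diagonal matrices and $\iota_k(N_Q)$ of monomial matrices. It follows that
\[N:=\{a\in A:\dot a\in N_Q\text{ and each }a_k\text{ is a monomial matrix}\}\]
is a pre-Cartan semigroup, with
\[B=\{a\in A:\dot a\in Q_1\text{ and each }a_k\text{ is diagonal}\}.\]

For each character $x$ of $B$, we will find a state $\phi_x$ on $A$ such that
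\begin{equation}\label{eq:phi}
n\in N\ \text{ and }\ \phi_x(n)\neq0\qquad\Rightarrow\qquad nB\cap B\not\subseteq I_x.
\end{equation}
This gives $M_x\subseteq\ker\phi_x$. If $x$ is the $j$th diagonal entry of the $k$th block, put $\phi_x(a)=(a_k)_{jj}$. Multiplying $n$ by the corresponding diagonal matrix unit proves \eqref{eq:phi}. No non-zero positive element is annihilated by all of these states, so it only remains to define $\phi_x$ for the other characters.

Any other character $x$ factors through $Q_1$. It thus has the form $b\mapsto\chi(\dot b(\theta,t))$ for some $(\theta,t)\in Y$ and some character $\chi$ of $C_t$. Extend $\chi$ to $\mathbb M_2$ using the trace-preserving expectation onto $C_t$, and put $\phi_x(a)=\chi(\dot a(\theta,t))$.

Suppose $n\in N$, $\dot n\in Q_w$ and $\phi_x(n)\neq0$. The extension $\chi$ vanishes on $C_tw$ unless $w\in C_t$. So $w\in C_t$, and hence $w\in C_{t'}$ for all $t'$ near $t$. There is thus a scalar function $h\in Q_1$, depending only on the second coordinate, with $h(t)=1$ and $c:=\dot nh\in Q_1$. Viewing elements of $Q_1$ as functions on its spectrum, we have $\delta:=|c(x)|/2>0$. Choose $e\in Q_1$ with $e(x)=1$ that vanishes wherever $|c|\leq\delta$.

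As $n\iota(h)-\iota(c)\in I$, there is $k_0$ with $\|n_k\iota_k(h)-\iota_k(c)\|<\delta$ for all $k>k_0$. For such $k$, if $\iota_k(e)_{jj}\neq0$ then $|\iota_k(c)_{jj}|>\delta$. The $(j,j)$ entry of the monomial matrix $n_k\iota_k(h)$ is then non-zero, so the rest of its column vanishes. Hence $n_k\iota_k(he)$ is diagonal. Let $b\in B$ be $\iota(he)$ with its first $k_0$ coordinates replaced by $0$. Then $nb\in B$ and $(nb)(x)=c(x)\neq0$, which proves \eqref{eq:phi}.
\end{proof}

\subsection{The Obstruction}

In the model above, the diagonal passes from $C^*(u)$ to $C^*(v)$ by collapsing to the scalars at $t=0$. The blocks prevent a Hausdorff model from doing the same.

\begin{prop}
The algebra $A$ contains no Cartan semigroup.
\end{prop}

\begin{proof}
Suppose it does. By Corollary \ref{cor:exp}, $A\cong C^*(\Sigma;G)/J$ with $G$ Hausdorff and $J\subseteq J_r$. As a quotient of $A$, the algebra $C^*_r(\Sigma;G)$ is separable and nuclear. Separability implies that $X$ is second countable and that countably many open bisections cover $G$, so $G$ is second countable. For such $G$, nuclearity of $C^*_r(\Sigma;G)$ implies amenability \cite[Theorem 5.4]{Tak}, and amenability implies $J_r=\{0\}$ \cite[Theorem 1]{SW}. So we may assume $A=C^*_r(\Sigma;G)$. In this proof $B=C(X)$ denotes the diagonal of this model and $E$ its expectation.

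\emph{Step 1: the traces $\tau_k(a)=\tr(a_k)$ satisfy $\tau_k\circ E=\tau_k$.}
Choose $x$ with $\lambda_x(z_k)\neq0$, so that $a\mapsto a_k$ is a subrepresentation of $\lambda_x$. By Lemma \ref{lem:blocks}(2), $G_x$ and the orbit $O$ of $x$ are finite. By Lemma \ref{lem:blocks}(1) and \eqref{eq:diag}, $E(z_k)$ is a non-zero constant on $O$. If $b\in B$ equals $1$ on $O$ then $\lambda_x(b)=1$, so $bz_k=z_k$ and $bE(z_k)=E(z_k)$. Hence $E(z_k)$ vanishes off $O$. Since $E(z_k)$ is continuous, $O$ is open.

The indicator function $p$ of $O$ is therefore a central projection, and $pA$ is finite dimensional. As $Q$ has no non-zero finite dimensional ideals, $p\in I$. Since $\lambda_x(p)=1$, the image of $\lambda_x$ is a finite sum of blocks. By Lemma \ref{lem:blocks}(3), it is the $k$th block alone. So $\tau_k=\tr\circ\lambda_x$, and by \eqref{eq:diag} its value at $a$ depends only on $E(a)$.

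Passing to cluster points, we conclude that
\begin{equation}\label{eq:traces}
\tau_\rho\circ E=\tau_\rho,\qquad\text{where }\tau_\rho(a):=\tr\rho(\dot a),
\end{equation}
for every irreducible representation $\rho$ of $Q$.

\emph{Step 2: each $B_y:=\{\dot b(y):b\in B\}\subseteq\mathbb M_2$, for $y\in Y$, is two dimensional.}
By \eqref{eq:traces}, the two characters at a boundary point differ on $B$. Hence
\begin{equation}\label{eq:boundary}
B_{(\theta,-1)}=C^*(u)\qquad\text{and}\qquad B_{(\theta,1)}=C^*(v).
\end{equation}
The set $Z=\{y\in Y:B_y=\C1\}$ is closed and misses the boundary. As $Y$ is connected, it suffices to show that $Z$ is open.

For an interior point $y$, let $S_y\subseteq X$ be the spectrum of $B_y$, which has one or two points. By \eqref{eq:traces},
\[\tr(\dot a(y)^*\dot a(y))=\frac1{|S_y|}\sum_{x\in S_y}\varepsilon_x(a^*a)=\frac1{|S_y|}\sum_{x\in S_y}\|\lambda_x(a)\delta_x\|^2.\]
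So the linear maps $a\mapsto\dot a(y)$ and $a\mapsto(\lambda_x(a)\delta_x)_{x\in S_y}$ have the same kernel. The first has rank $4$. The second has dense range in $\bigoplus_{x\in S_y}\ell^2(G_x)$, because each $\delta_x$ is cyclic and $B$ separates the points of $S_y$. Therefore
\begin{equation}\label{eq:four}
\sum_{x\in S_y}|G_x|=4.
\end{equation}
Now take $y\in Z$, so that $S_y=\{x\}$ and $|G_x|=4$. \emph{Since $G$ is Hausdorff}, these four arrows lie in disjoint open bisections. Thus $|G_{x'}|\geq4$ for all $x'$ in some open neighbourhood $V$ of $x$. Choose $b\in C_c(V)$ with $b(x)=1$. Then $\dot b(y)=1$, so $\dot b(y')$ is invertible for $y'$ near $y$, and hence $S_{y'}\subseteq V$. By \eqref{eq:four}, $S_{y'}$ is a singleton, i.e.\ $y'\in Z$.

\emph{Step 3: the contradiction.}
By Step 2, each $B_y$ contains exactly two self-adjoint unitaries of trace zero, which differ by a sign. Locally one of them can be chosen continuously, by normalising the trace zero part of $\dot b$ for a suitable self-adjoint $b\in B$. As $Y$ is simply connected, there is a global continuous choice $w(y)\in B_y$. Since $B_{(\theta+1,t)}=uB_{(\theta,t)}u$, we have
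\[w(\theta+1,t)=\eta\,uw(\theta,t)u\]
for a sign $\eta$, which is constant on $Y$ by continuity. By \eqref{eq:boundary}, $w$ is constantly $u$ or constantly $-u$ along $t=-1$, so $\eta=1$. Likewise $w$ is constantly $v$ or constantly $-v$ along $t=1$. As $uvu=-v$, this gives $\eta=-1$, a contradiction.
\end{proof}

\section{Sparse Matrices}

To exclude non-Hausdorff models as well, we fill the blocks with matrices that are far from sparse in every orthonormal basis. Their existence follows from a standard volume comparison. Fix $\epsilon=10^{-3}$.

\begin{lemma}\label{lem:sparse}
For all sufficiently large $d$, there is a contraction $a\in\mathbb M_d$ such that $\|a-wsw^*\|>\epsilon$ whenever $w$ is unitary and $s$ has at most $\sqrt d$ non-zero entries in each column.
\end{lemma}

\begin{proof}
A ball of radius $R$ in an $m$-dimensional real normed space contains an $\epsilon$-net of size at most $(1+2R/\epsilon)^m$. Every unitary is $e^{ih}$ for a self-adjoint $h$ with $\|h\|\leq4$, and $h\mapsto e^{ih}$ is $1$-Lipschitz. So the unitary group has an $\epsilon$-net of size at most $(1+8/\epsilon)^{d^2}$.

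Put $L=\lfloor\sqrt d\rfloor$. The matrices $s$ lie in a union of at most $d^{Ld}$ subspaces of real dimension $2Ld$, and only those with $\|s\|\leq2$ are relevant. These have an $\epsilon$-net of size at most $d^{Ld}(1+4/\epsilon)^{2Ld}=e^{o(d^2)}$.

Any contraction within $\epsilon$ of some $wsw^*$ is within $6\epsilon$ of such a product formed from the two nets. As $\mathbb M_d$ has real dimension $2d^2$, these contractions fill a proportion of the unit ball that is at most
\[\big((6\epsilon)^2(1+8/\epsilon)\big)^{d^2}e^{o(d^2)}\leq3^{-d^2}e^{o(d^2)}.\]
This is less than $1$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
Choose large primes $d_k$ satisfying \eqref{eq:growth}, and contractions $a_k\in\mathbb M_{d_k}$ as in Lemma \ref{lem:sparse}. Choose $d_k$th roots of unity $\zeta_k$ converging to some $\zeta\in\T$ of infinite order. Clock and shift matrices give unitaries $u_k,v_k\in\mathbb M_{d_k}$ with $u_kv_k=\zeta_kv_ku_k$. Let $A\subseteq\prod_k\mathbb M_{d_k}$ be generated by $I$, $a=(a_k)$, $(u_k)$ and $(v_k)$. It is separable and unital. The quotient $A/I$ contains unitaries commuting up to $\zeta$, so taking determinants shows that it has no non-zero finite dimensional representation. Every finite dimensional quotient of $A$ is therefore a finite sum of blocks.

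Suppose that $A$ is $C^*_r(\Sigma;G)$ or $C^*_\ess(\Sigma;G)$. We first arrange that some family of regular representations descends to a faithful family on $A$. This is automatic in the reduced case.

In the essential case, separability gives countably many compactly supported monomials whose images have dense span in $A$. Let $G'$ be the open subgroupoid generated by $X$ and open bisections carrying these monomials. The natural map $C^*(\Sigma|_{G'};G')\to C^*(\Sigma;G)$ commutes with $D$, so it induces an isomorphism of essential algebras. We may thus assume that $G$ is covered by countably many open bisections $U_i$. Then $W=X\setminus\bigcup_i\partial(U_i\cap X)$ is comeagre. The function $D(f)$ is continuous at each point of $W$ when $f\in C_c(\Sigma;U_i)$, and hence for all $f\in C^*(\Sigma;G)$. It follows that $f\in J_\ess$ precisely when $D(f^*f)$ vanishes on $W$. As $J_\ess$ is an ideal and each $\delta_x$ is cyclic, $J_\ess=\bigcap_{x\in W}\ker\lambda_x$, as required.

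Now fix $k$ and choose $\lambda_x$ in this family with $\lambda_x(z_k)\neq0$. By Lemma \ref{lem:blocks}, the image of $\lambda_x$ is finite dimensional and is the $k$th block alone. Thus $\mathbb M_{d_k}\cong\mathbb M_r\otimes C^*(H,\omega)$ and $d_k^2=r^2|H|$. We claim that, in some orthonormal basis of $\C^{d_k}$, the $k$th coordinate of every monomial is a monomial matrix. As $d_k$ is prime, there are two cases.

If $H$ is trivial, then $\lambda_x$ is equivalent to the $k$th coordinate representation and the basis $(\delta_g)$ works. Otherwise $r=1$ and $|H|=d_k^2$, so $H$ is abelian. Each monomial then maps to a multiple of one of the canonical unitaries of $C^*(H,\omega)$. These span $\mathbb M_{d_k}$ and commute up to scalars. So they permute the eigenspaces of any fixed non-scalar one among them, and they do so transitively by irreducibility. These eigenspaces thus have a common dimension, which properly divides $d_k$ and hence equals $1$. An eigenbasis proves the claim.

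Finally, $a$ is within $\epsilon$ of a sum of $L$ monomials, for some $L$. By the claim, every $a_k$ is within $\epsilon$ of a unitary conjugate of a matrix with at most $L$ non-zero entries in each column. Once $d_k\geq L^2$, this contradicts the choice of $a_k$.
\end{proof}

\end{document}
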